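# Algebraic Automorphisms of Formal Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every one-dimensional formal group of finite height $h$ over $\overline{\mathbb F}_p$ has a coordinate in which a dense subgroup of its automorphism group acts by algebraic power series. For $h\ge 3$ no algebraic group can supply such a coordinate. Ours is a rational function on a curve inside a Shimura variety of type $U(1,h)$. We determine the algebraic automorphisms in this coordinate exactly: they are the rational points of a definite unitary group. This gives an analog at every height of the theorem of Mendès France and van der Poorten on the series $(1+t)^\lambda$. The construction applies to formal modules over any $p$-adic field and lifts to mixed characteristic. We deduce that an automorphism is algebraic in some coordinate whenever it is an algebraic number with all conjugates on the unit circle. We also deduce that cocompact lattices in $SL_h(\mathbb Q_\ell)$ embed in the group of algebraic power series under composition.

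# Introduction

## 0.1. Background and motivation

### Algebraic power series

Fix a prime $p$ and put $k=\overline{\mathbb F}_p$. A series in $k[[t]]$ is *algebraic* if it is algebraic over $k(t)$. By Christol's theorem [Chr], a series with coefficients in a finite field is algebraic exactly when a finite automaton produces its coefficients. The algebraic series that are invertible under composition form a countable subgroup of $\operatorname{Aut}k[[t]]$. Its elements of finite order are studied in [BCT].

Formal groups are a basic source of elements of infinite order. Let $G$ be a one-dimensional formal group of height $h<\infty$ over $k$. Its automorphism group is the Morava stabilizer group $\mathbb S_h$, a compact $p$-adic Lie group of dimension $h^2$. Once a coordinate $t$ on $G$ is chosen, each $g\in\mathbb S_h$ becomes a series $g(t)$. Only countably many of these can be algebraic, so the most one can ask is that they be dense.

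### Heights 1 and 2

In height $1$ we may take $G=\widehat{\mathbb G}_m$ with its usual coordinate, and the answer is known.

**Theorem** (Mendès France–van der Poorten [MP]). *For $\lambda\in\mathbb Z_p$, the series $(1+t)^\lambda\in\mathbb F_p[[t]]$ is algebraic if and only if $\lambda\in\mathbb Q$.*

In height $2$ we may take $G$ to be the completion of a supersingular elliptic curve $C$, and $t$ a rational function on $C$. The dense subgroup $\operatorname{End}(C)_{(p)}^\times\subset\mathbb S_2$ then acts by algebraic series.

### Greater heights

In both cases the group law itself is algebraic. A one-dimensional algebraic group has height $1$, $2$ or $\infty$, so these constructions stop at height $2$.

| | $h=1$ | $h=2$ | $h\ge3$ |
|---|---|---|---|
| source of the coordinate | $\mathbb G_m$ | $C$ | ? |
| dense algebraic subgroup | $\mathbb Z_{(p)}^\times$ | $\operatorname{End}(C)_{(p)}^\times$ | ? |

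**Question 0.1.1.** For $h\ge3$, is there a coordinate in which some automorphism of infinite order is algebraic? Can the algebraic automorphisms be dense?

**Question 0.1.2.** If so, which automorphisms are algebraic in that coordinate?

**Question 0.1.3.** Which elements of $\mathbb S_h$ are algebraic in at least one coordinate?

We have not found these questions posed in print. We answer the first, and we answer the second for the coordinates that we construct. For the third we obtain only a sufficient condition.

## 0.2. Subject matter of this paper

It costs little to work with formal modules. Let $L$ be a finite extension of $\mathbb Q_p$ with ring of integers $\mathcal O$. Let $G$ be a one-dimensional formal $\mathcal O$-module of height $n$ over $k$, and put $\mathbb S=\operatorname{Aut}_{\mathcal O}(G)$. For $L=\mathbb Q_p$ we have $n=h$ and $\mathbb S=\mathbb S_h$.

Choose a CM field $F$ containing an imaginary quadratic field in which $p$ splits, together with a place $u$ and an isomorphism $F_u\cong L$. Such pairs $(F,u)$ exist for every $L$.

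### The main theorem

**Theorem A.** *There exist a central division algebra $D$ over $F$ with a positive involution $\dagger$ of the second kind, an isomorphism $D_u\cong\operatorname{End}_{\mathcal O}(G)\otimes\mathbb Q$, and a coordinate $t$ on $G$ with the following properties. Put*
$$\Gamma=\{\gamma\in D:\gamma^\dagger\gamma=1\}\cap\mathbb S .$$

1. *The group $\Gamma$ is dense in $\mathbb S$.*
2. *For $g\in\mathbb S$, the series $g(t)$ is algebraic if and only if $g\in\Gamma$.*
3. *The group law and all the series $g(t)$ have coefficients in a single finite field.*

The group law is transcendental in this coordinate (Corollary 5.1.1). The curve that carries $t$ has no group structure, and the elements of $\Gamma$ act on it only through correspondences.

### Mixed characteristic

Let $\breve{\mathcal O}$ be the ring of integers in the completed maximal unramified extension of $L$. Let $\mathcal R$ be the ring of functions on the total space of the universal deformation of $G$. When $L=\mathbb Q_p$, this is the Morava $E$-cohomology ring $E_h^0(\mathbb{CP}^\infty)$. When $n=1$, it is the ring of functions on a Lubin–Tate group.

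**Theorem B.** *There is a presentation $\mathcal R=\breve{\mathcal O}[[v_1,\dots,v_{n-1},t]]$ such that $g\in\mathbb S$ preserves the subring of series algebraic over $\breve{\mathcal O}[v_1,\dots,v_{n-1},t]$ if and only if $g\in\Gamma$.*

### Relation to earlier work

The Shimura varieties we use are those of Kottwitz [Ko] and Harris–Taylor [HT]. Dense unitary subgroups of $\mathbb S_h$ are studied by Naumann [Na] and Behrens–Lawson [BL]. There they arise from points of height $h$ on varieties of type $U(1,h-1)$, whose formal neighborhoods are Lubin–Tate spaces. We use a point of height $h$ on a variety of type $U(1,h)$, so that the formal group itself appears in the formal neighborhood.

The group structure on that neighborhood comes from Serre–Tate theory [Ka] and its extension by Drinfeld [Dr]. The action of the isogeny group of a point on its neighborhood is Chai's local stabilizer principle [Ch1]. For $h=1$ and $F$ quadratic, the "if" half of Theorem A(2) is essentially classical Serre–Tate theory.

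The "only if" half belongs to the circle of Chai's conjecture that formally linear subvarieties of Shimura varieties are special [Ch2]. As in work on that conjecture, the last step is de Jong's isogeny theorem [dJ].

## 0.3. Organization of this paper

In Chapter 1 we describe the deformations of $G\times L/\mathcal O$. In Chapter 2 we construct $D$, the curve and the coordinate, and prove parts (1) and (3) of Theorem A. In Chapter 3 we show that elements of $\Gamma$ are algebraic. In Chapter 4 we prove the converse, which completes Theorems A and B. Chapter 5 contains applications, and Chapter 6 treats height $1$ as an example.

# 1. Deformation theory

## 1.1. Notation

We shall use the following notation.

$$
\begin{aligned}
\varpi&=\text{a uniformizer of }\mathcal O,\\
q&=\text{the order of }\mathcal O/\varpi,\\
s&=\text{a coordinate on }G\text{ with }[\varpi](s)=s^{q^n}.
\end{aligned}
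$$

Such a coordinate exists, and $\operatorname{End}_{\mathcal O}(G)$ is the maximal order in the central division algebra over $L$ of invariant $1/n$ [Dr, Prop. 1.7]. A *divisible $\mathcal O$-module* over an $\mathcal O$-algebra is a $p$-divisible group with an action of $\mathcal O$ that induces the structural action on the Lie algebra.

The Dieudonné–Manin classification has the following standard consequence.

**Lemma 1.1.1.** *The group of homomorphisms between two $p$-divisible groups over an algebraically closed field of characteristic $p$ is unchanged by extension to a larger algebraically closed field.*

## 1.2. Deformations of $G\times L/\mathcal O$

Let $R$ be an artinian local $\breve{\mathcal O}$-algebra with residue field $k$. Let $H^0$ be a deformation of $G$ to $R$, and let $z\in H^0(R)$. Pushing out the sequence $0\to\mathcal O\to L\to L/\mathcal O\to0$ along $1\mapsto z$ gives an extension
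$$0\to H^0\to H_z\to L/\mathcal O\to0 .$$

**Theorem 1.2.1** ([Dr, Props. 4.2, 4.5]; see also [HT, II.1]). *The construction $(H^0,z)\mapsto H_z$ is a bijection from isomorphism classes of such pairs to isomorphism classes of deformations of the divisible $\mathcal O$-module $G\times L/\mathcal O$. This functor is represented by*
$$\mathcal R=\breve{\mathcal O}[[u_1,\dots,u_{n-1},s]],$$
*where $\breve{\mathcal O}[[u_1,\dots,u_{n-1}]]$ is the universal deformation ring of $G$. The fiber of the universal $H^0$ at a prime of $\mathcal R$ is connected if and only if that prime contains*
$$I=(\varpi,u_1,\dots,u_{n-1}).$$

An element $g\in\mathbb S$ acts on $\operatorname{Spf}\mathcal R$ by composing the identification of the closed fiber with the automorphism $(g,1)$ of $G\times L/\mathcal O$. This is the usual action on the universal deformation of $G$.

The closed formal subscheme $\operatorname{Spf}\mathcal R/I$ classifies extensions of $L/\mathcal O$ by the constant deformation of $G$. The parameter $z$ identifies it with $G$. Under this identification Baer sum is the group law. The pushout of $H_z$ along $d\in\operatorname{End}_{\mathcal O}(G)$ is $H_{d(z)}$. In particular, $\mathbb S$ acts on $\operatorname{Spf}\mathcal R/I=G$ in the tautological way.

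Passing to the limit, each point $z\in G(k[[s]])$ gives a divisible $\mathcal O$-module $H_z$ over $k[[s]]$. By construction, the fiber of $H_z[\varpi^m]$ over $\varpi^{-m}\in L/\mathcal O$ is the scheme defined by $[\varpi^m]y=-z$. In the coordinate $s$ this equation reads
$$y^{q^{nm}}=s(-z).\tag{1.2.2}$$

## 1.3. Endomorphisms of the tautological extension

Let $\zeta\in G(k[[s]])$ be the tautological point.

**Lemma 1.3.1.** *Let $\Omega$ be a separable algebraic extension of $k((s))$. Every $\mathcal O$-linear endomorphism of $H_\zeta$ over $\Omega$ is a scalar.*

*Proof.* Let $e$ be such an endomorphism. It acts on the étale quotient $L/\mathcal O$ by a scalar. After subtracting this scalar, we may assume that $e$ maps $H_\zeta$ into $G_\Omega$. By Lemma 1.1.1, its restriction to $G_\Omega$ is an element $d\in\operatorname{End}_{\mathcal O}(G)$.

Since $d$ extends to $H_\zeta$, the pushout $H_{d(\zeta)}$ splits over $\Omega$. By (1.2.2), the series $s(-d(\zeta))$ is a $q^{nm}$-th power in $\Omega$ for every $m$. As $\Omega/k((s))$ is separable, it is already such a power in $k((s))$. It has no constant term, so it is zero.

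Thus $d=0$, and $e$ factors through a homomorphism $L/\mathcal O\to G_\Omega$. That homomorphism vanishes because $G$ is connected and $\Omega$ is a field. ∎

# 2. A curve in a unitary Shimura variety

## 2.1. Initial data

We fix the following.

$$
\begin{aligned}
F&=\text{the CM field of Section 0.2, with conjugation }c,\\
F^+&=\text{its maximal totally real subfield},\\
F_0&=\text{an imaginary quadratic subfield of }F\text{ in which }p=\mathfrak p\,\mathfrak p^c,\\
u&=\text{the chosen place of }F,\text{ lying over }\mathfrak p,\text{ with }F_u=L.
\end{aligned}
$$

Let $A$ be an abelian scheme with an action of $\mathcal O_F$. For a place $w\mid p$ of $F$, write $A(w)$ for the corresponding summand of its $p$-divisible group, and put $A(\mathfrak p)=\prod_{w\mid\mathfrak p}A(w)$.

A polarization is *compatible* if its Rosati involution restricts to $c$ on $F$. A compatible polarization of degree prime to $p$ identifies $A(w^c)$ with the dual of $A(w)$. We write $\operatorname{Hom}^0=\operatorname{Hom}\otimes\mathbb Q$.

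## 2.2. The base point

**Proposition 2.2.1.** *There are abelian varieties $A_0$ and $B$ over $k$, with actions of $\mathcal O_F$ and compatible polarizations of degree prime to $p$, that have the following properties.*

1. *$A_0(u)\cong G$, and $A_0(w)$ is étale for every other $w\mid\mathfrak p$.*
2. *$B(\mathfrak p)$ is étale, $B(u)\cong L/\mathcal O$, and $\operatorname{End}^0_F(B)=F$.*
3. *$D=\operatorname{End}^0_F(A_0)$ is a central division algebra of degree $n$ over $F$, split away from $u$ and $u^c$.*
4. *$\operatorname{End}_{\mathcal O_F}(A_0)\otimes_{\mathcal O_F}\mathcal O=\operatorname{End}_{\mathcal O}(G)$.*

*Proof.* We use the $F$-linear form of the Honda–Tate theorem ([Ko, Lem. 10.13], [HT, V.2], [BL, §2.2]). Suppose that rational slopes $\sigma_w\in[0,1]$ are given for $w\mid p$, with $\sigma_w+\sigma_{w^c}=1$. The theorem gives a simple $F$-linear abelian variety over $k$ whose summand at $w$ is isoclinic of slope $\sigma_w$. Its algebra of $F$-linear quasi-endomorphisms is a central division algebra over $F$. This algebra has invariant $\sigma_w[F_w:\mathbb Q_p]$ at $w\mid p$ and is split elsewhere. If its degree is $r$, the variety has dimension $r[F^+:\mathbb Q]$.

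For $A_0$ take $\sigma_u=1/(n[L:\mathbb Q_p])$, and $\sigma_w=0$ for the other $w\mid\mathfrak p$. For $B$ take $\sigma_w=0$ for all $w\mid\mathfrak p$. After an isogeny, $\mathcal O_F$ acts on both varieties. The group $A_0(u)$ has the same slope and height as $G$, so it is $\mathcal O$-linearly isogenous to $G$. After a further isogeny, $A_0(u)\cong G$.

Compatible polarizations exist by [Ko, Lem. 9.2]. We make them prime to $p$ as in [BL, §14.3]. A compatible polarization of $A$ induces an isogeny $A(\mathfrak p^c)\to A(\mathfrak p)^\vee$. On dividing $A$ by the kernel of this isogeny, the polarization descends to one of degree prime to $p$, and $A(\mathfrak p)$ is unchanged.

Finally, (4) follows from Tate's theorem on $p$-divisible groups of abelian varieties over finite fields [WM]. ∎

Let $\dagger$ be the Rosati involution of $D$, and define $\Gamma$ as in Theorem A. The next lemma is Theorem A(1). For $F$ quadratic it is in [BL, §14.2].

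**Lemma 2.2.2.** *The group $\Gamma$ is dense in $\mathbb S$.*

*Proof.* Let $D^-$ be the $F^+$-vector space of elements $z\in D$ with $z^\dagger=-z$. The involution exchanges $D_u$ and $D_{u^c}$. Projection therefore identifies the completion of $D^-$ at the place below $u$ with $D_u$, so $D^-$ is dense in $D_u$.

The Cayley transform $z\mapsto(1-z)(1+z)^{-1}$ is a homeomorphism of $D_u\smallsetminus\{-1\}$ onto itself, and it takes $D^-$ to unitary elements. Hence the unitary elements of $D$ are dense in $D_u^\times$. The subgroup $\mathbb S\subset D_u^\times$ is open. ∎

Put $A_x=A_0\times B$, with the product polarization. Then
$$A_x(u)=G\times L/\mathcal O,\qquad \operatorname{End}^0_F(A_x)=D\times F.\tag{2.2.3}$$
The second equality holds because there are no nonzero homomorphisms between $G$ and $L/\mathcal O$ in either direction.

## 2.3. The moduli problem

Fix a large integer $N$ prime to $p$. Let $\kappa\subset k$ be a finite field containing $\mathcal O/\varpi$. We choose it so that $A_0$, $B$, their polarizations, their $\mathcal O_F$-linear endomorphisms and their $N$-torsion points are all defined over $\kappa$. Let $\mathcal O_\kappa$ be the unramified extension of $\mathcal O$ with residue field $\kappa$.

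For an $\mathcal O_\kappa$-scheme $S$, let $\mathcal M(S)$ be the set of isomorphism classes of tuples $(A,i,\lambda,\eta)$ as follows.

- $A$ is an abelian scheme over $S$ of dimension $(n+1)[F^+:\mathbb Q]$.
- $i$ is an action of $\mathcal O_F$ on $A$. The $\mathfrak p$-summand of $\operatorname{Lie}A$ is required to be a line bundle on which $\mathcal O_F$ acts through $\mathcal O_F\to\mathcal O\to\mathcal O_S$.
- $\lambda$ is a compatible polarization of the same degree as that of $A_x$.
- $\eta$ is a basis of $A[N]$.

This functor is represented by a quasi-projective scheme over $\mathcal O_\kappa$; see [Mu, Thm. 7.9], [Ko, §5] and [HT, III.4]. A choice of $\eta$ makes $A_x$ into a point $x\in\mathcal M(\kappa)$.

**Proposition 2.3.1.** *The functor $A\mapsto A(u)$ identifies the completed local ring of $\mathcal M_{\breve{\mathcal O}}$ at $x$ with $\mathcal R$.*

*Proof.* This is the argument of [HT, Lem. III.4.1] and [BL, §7.3]. By the Serre–Tate theorem [Ka, Thm. 1.2.1], deforming the tuple is equivalent to deforming its $p$-divisible group together with the action and the polarization.

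The polarization determines $A(\mathfrak p^c)$ from $A(\mathfrak p)$. The summands $A(w)$ with $w\mid\mathfrak p$ and $w\ne u$ are étale, so they deform uniquely, as does $\eta$. What remains is a deformation of the divisible $\mathcal O$-module $A_x(u)$. Now apply (2.2.3) and Theorem 1.2.1. ∎

## 2.4. The curve and the coordinate

Let $Z\subset\mathcal M_\kappa$ be the reduced closed subscheme over which the $u$-torsion of $A$ has at most $q$ geometric points.

**Lemma 2.4.1.** *The ideal of $Z$ in $\mathcal R$ is $I$. In particular, $Z$ is a smooth curve near $x$, and its completion at $x$ becomes $G$ over $k$.*

*Proof.* Over $\operatorname{Spec}\mathcal R$ the group $A(u)$ is an extension of $L/\mathcal O$ by $H^0$. Its $u$-torsion therefore has at most $q$ points in a geometric fiber exactly when that fiber of $H^0$ is connected. By Theorem 1.2.1, the preimage of $Z$ has support $V(I)$. The preimage is reduced, because $Z$ is reduced and the local rings of $\mathcal M$ are excellent. ∎

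The scheme $\mathcal M$ is smooth over $\mathcal O_\kappa$ at $x$. Choose a regular system of parameters
$$\varpi,\ v_1,\dots,v_{n-1},\ t\in\mathcal O_{\mathcal M,x}$$
such that $\varpi,v_1,\dots,v_{n-1}$ generate the ideal of $Z$. Then
$$\mathcal R=\breve{\mathcal O}[[v_1,\dots,v_{n-1},t]],\qquad\mathcal R/I=k[[t]].$$
These are the presentation of Theorem B and the coordinate of Theorem A.

Let $\mathcal R^{\mathrm{alg}}\subset\mathcal R$ be the henselization of the local ring of $\mathcal M_{\breve{\mathcal O}}$ at $x$. It is also the henselization of $\breve{\mathcal O}[v_1,\dots,v_{n-1},t]$ at the origin of the closed fiber. The henselization of an excellent normal local ring is its algebraic closure in its completion. Hence $\mathcal R^{\mathrm{alg}}$ is the subring of algebraic series, and its image in $k[[t]]$ consists of algebraic series.

The following lemma is Theorem A(3).

**Lemma 2.4.2.** *In the coordinate $t$, the group law of $G$ and all elements of $\mathbb S$ have coefficients in $\kappa$.*

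*Proof.* The completion of $Z$ at $x$ is $\operatorname{Spf}\kappa[[t]]$. It classifies extensions of $B(u)$ by $A_0(u)$, both of which are defined over $\kappa$. Baer sum is therefore defined over $\kappa$. By Proposition 2.2.1(4) and the choice of $\kappa$, every $\mathcal O$-linear endomorphism of $A_0(u)$ is defined over $\kappa$. So is pushout along it. ∎

# 3. Hecke correspondences

In this chapter we realize each element of $\Gamma$ by an isogeny whose kernel is defined over the henselization.

## 3.1. The action of $\Gamma$

**Proposition 3.1.1.** *Every $\gamma\in\Gamma$ preserves $\mathcal R^{\mathrm{alg}}$. In particular, $\gamma(t)\in k[[t]]$ is algebraic.*

*Proof.* Both $\gamma$ and $\gamma^\dagger=\gamma^{-1}$ are integral at $u$. Since the polarization is prime to $p$, both are also integral at $u^c$. We may therefore choose $b\in\mathcal O_{F^+}$, a unit at $u$, such that $b\gamma$ and $b\gamma^{-1}$ are endomorphisms of $A_0$. Put
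$$\phi=(b\gamma,\ b)\in\operatorname{End}_{\mathcal O_F}(A_x),$$
so that $\phi^\dagger\phi=b^2$.

Let $(A,i,\lambda,\eta)$ be the universal tuple over $\mathcal R^{\mathrm{alg}}$. Let $A_1$ be the base change of $A$ to $\mathcal R$, and let $A_2$ be the pullback of $A_1$ along the automorphism $\gamma$ of $\operatorname{Spec}\mathcal R$. Write $\lambda_1,\lambda_2$ for their polarizations.

By the definition of the action, the automorphism $(\gamma,1)$ of $A_x(u)$ lifts to an isomorphism $A_1(u)\to A_2(u)$. Hence $\phi$ lifts to a map $A_1(u)\to A_2(u)$, and $\phi^\dagger$ lifts to a map in the opposite direction. Both also lift on the remaining summands at $\mathfrak p$, which are étale. By duality, $\phi$ lifts on the whole $p$-divisible group.

The Serre–Tate theorem and Grothendieck's existence theorem now give an isogeny $\Phi\colon A_1\to A_2$ lifting $\phi$. A homomorphism of abelian schemes over a local base is determined by its closed fiber. Thus $\Phi$ is $\mathcal O_F$-linear, and
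$$\Phi^\vee\lambda_2\Phi=\lambda_1b^2 .$$

The kernel of $\Phi$ is an $\mathcal O_F$-stable finite flat subgroup of $A_1[b^2]$. The element $b$ is prime to $u$ and $u^c$. Each primary component of $A[b^2]$ is therefore étale or of multiplicative type. Since $\mathcal R^{\mathrm{alg}}$ is strictly henselian, each is constant or diagonalizable. Finite flat subgroups of such group schemes correspond bijectively to subgroups of the closed fiber. It follows that $\ker\Phi$ is the base change of a subgroup $C\subset A$.

The abelian scheme $A/C$ over $\mathcal R^{\mathrm{alg}}$ becomes $A_2$ over $\mathcal R$. It inherits the action of $\mathcal O_F$. The displayed identity defines a quasi-isogeny from $A/C$ to its dual that becomes $\lambda_2$ over $\mathcal R$. By faithful flatness, this quasi-isogeny is a polarization. The level structure lifts uniquely from the closed fiber.

We have obtained a morphism $\operatorname{Spec}\mathcal R^{\mathrm{alg}}\to\mathcal M_{\breve{\mathcal O}}$ that induces $\gamma$ on completions. So $\gamma$ maps the local ring at $x$ into $\mathcal R^{\mathrm{alg}}$. It therefore maps the henselization of that local ring into $\mathcal R^{\mathrm{alg}}$ as well. ∎

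# 4. Algebraic automorphisms come from isogenies

Throughout this chapter, $g\in\mathbb S$ is an element for which $g(t)$ is algebraic. We shall prove that $g\in\Gamma$. The element $g$ gives an isomorphism of $p$-divisible groups over a local field. We descend this isomorphism to a global field and then replace it by an isogeny.

## 4.1. Results of de Jong and Deligne

We need the following two theorems.

**Theorem 4.1.1** (de Jong [dJ, Cor. 1.2, Thm. 2.6]).

1. *Let $H,H'$ be $p$-divisible groups over a discrete valuation ring of characteristic $p$. Every homomorphism between their generic fibers extends uniquely.*
2. *Let $A,A'$ be abelian varieties over a finitely generated field of characteristic $p$. Then the following map is bijective:*
$$\operatorname{Hom}(A,A')\otimes\mathbb Z_p\to\operatorname{Hom}(A[p^\infty],A'[p^\infty]).$$

**Theorem 4.1.2** ([De, 1.3.4]). *Let $K$ be the function field of a curve over a finite field of characteristic $p$, and let $\ell\neq p$. An $\ell$-adic character of the Galois group of $K$, unramified outside finitely many places, has finite order on the geometric Galois group.*

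## 4.2. Descent to the separable closure

Let $K_0\subset\kappa((t))$ be the function field of the component of $Z$ through $x$. By Lemma 2.4.2, the substitution $t\mapsto g(t)$ defines an automorphism $g^*$ of $\kappa((t))$. Since $g(t)$ is algebraic, the compositum
$$K=K_0\cdot g^*K_0\subset\kappa((t))$$
is a finite extension of $\kappa(t)$. The inclusion in $\kappa((t))$ defines a place $v$ of $K$ with residue field $\kappa$.

Pull back the universal tuple along the two embeddings of $K_0$ in $K$. This gives polarized $\mathcal O_F$-linear abelian varieties $A_1$ and $A_2$ over $K$. Both have good reduction at $v$, with special fiber $A_x$. Put $H_j=A_j(u)$.

Over $k[[t]]$ we have $H_1=H_\zeta$ and $H_2=H_{g(\zeta)}$. Pushout along $g$ gives an isomorphism
$$\theta\colon H_1\xrightarrow{\ \cong\ }H_2\quad\text{over }k[[t]],$$
whose closed fiber is $(g,1)$.

Fix an algebraic closure of $k((t))$, and take $K^{\mathrm{sep}}\subset\overline K$ inside it.

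**Lemma 4.2.1.** *The isomorphism $\theta$ is defined over $K^{\mathrm{sep}}$. The $\mathcal O$-module $T$ of $\mathcal O$-linear homomorphisms $H_1\to H_2$ over $K^{\mathrm{sep}}$ is free on $\theta$.*

*Proof.* By Lemma 1.1.1, $\theta$ is defined over $\overline K$. It is also defined over $k((t))$. The restriction of $\theta$ to the $\varpi^m$-torsion is a morphism between finite schemes defined over $K$. With respect to $K$-bases of their coordinate rings, it is given by a matrix with entries in $\overline K\cap k((t))$.

The extension $k((t))/k(t)$ is separable, so this intersection lies in $K^{\mathrm{sep}}$. This proves the first assertion. The second follows from Lemma 1.3.1, applied to the separable closure of $k((t))$. ∎

## 4.3. Descent to a global field

The Galois group of $K$ acts on $T$ through a character $\chi$ with values in $\mathcal O^\times$. Evaluation gives an isomorphism over $K$:
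$$T\otimes_{\mathcal O}H_1\cong H_2.\tag{4.3.1}$$

The étale quotient of each $H_j$ has rank one over $\mathcal O$, and $\chi$ is the ratio of the characters of these two quotients. In particular, $\chi$ is continuous. It is unramified at every place where both $A_j$ have good reduction and the étale rank of both $H_j$ remains one. This excludes only finitely many places.

**Proposition 4.3.2.** *The character $\chi$ has finite order.*

*Proof.* Let $y$ be a place of the kind just described, and let $\pi_{j,y}$ be the Frobenius endomorphism of the reduction of $A_j$ at $y$. For $\ell\ne p$, the rational Tate module $V_\ell A_j$ is free of rank $n+1$ over $F\otimes\mathbb Q_\ell$.

The $F$-linear determinant of $\pi_{j,y}$ on this module is an element $\delta_j(y)\in F^\times$. The same element is obtained from the rational Dieudonné module. Indeed, for $a\in F$ and $m\ge0$, the traces of $a\pi_{j,y}^m$ on the two modules are the same rational number. These traces determine the $F$-linear characteristic polynomial.

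By Theorem 4.1.1(1), the isomorphism (4.3.1) extends over the valuation ring at $y$. On the special fiber it identifies $\pi_{2,y}$ with $\chi(\mathrm{Fr}_y)\,\pi_{1,y}$. Taking determinants on the $u$-summands of the Dieudonné modules, we obtain
$$\delta_2(y)/\delta_1(y)=\chi(\mathrm{Fr}_y)^{\,n+1}\quad\text{in }L^\times.\tag{4.3.3}$$

Now consider the $\ell$-adic character
$$\epsilon=\det\nolimits_F V_\ell A_2\,/\,\det\nolimits_F V_\ell A_1 .$$
It takes $\mathrm{Fr}_y$ to $\delta_2(y)/\delta_1(y)$. By Theorem 4.1.2, applied to each factor of $F\otimes\mathbb Q_\ell$, some power $\epsilon^r$ with $r\ge1$ factors through $\operatorname{Gal}(k/\kappa)$.

The varieties $A_1$ and $A_2$ have the same reduction at $v$, so $\epsilon(\mathrm{Fr}_v)=1$. The element $\mathrm{Fr}_v$ maps to a topological generator of $\operatorname{Gal}(k/\kappa)$. Hence $\epsilon^r=1$.

Equation (4.3.3) now gives $\chi(\mathrm{Fr}_y)^{r(n+1)}=1$ for almost all $y$. By the Chebotarev density theorem, $\chi^{r(n+1)}=1$. ∎

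## 4.4. Construction of the isogeny

**Proposition 4.4.1.** *The element $g$ lies in $\Gamma$.*

*Proof.* By Proposition 4.3.2, $\theta$ is defined over a finite extension $K'\subset K^{\mathrm{sep}}$ of $K$. Theorem 4.1.1(2) and Lemma 4.2.1 give
$$\operatorname{Hom}^0_F(A_{1,K'},A_{2,K'})\otimes_FL=L\,\theta .$$
There is therefore a nonzero $F$-linear quasi-homomorphism $\phi\colon A_1\to A_2$ over $K'$. It induces $a\theta$ at $u$ for some $a\in L^\times$.

In the same way, Lemma 1.3.1 gives $\operatorname{End}^0_F(A_{1,K'})=F$. Writing $\lambda_j$ for the polarization of $A_j$, we conclude that
$$\lambda_1^{-1}\phi^\vee\lambda_2\,\phi=\nu\quad\text{for some }\nu\in F .$$

Reduce $\phi$ at the place of $K'$ determined by our embedding in the algebraic closure of $k((t))$. By (2.2.3), the reduction is a pair $(\alpha,\beta)\in D\times F$. The last identity says that
$$\alpha^\dagger\alpha=\nu=\beta^c\beta .$$
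Since $\theta$ reduces to $(g,1)$, we have $\alpha=ag$ in $D_u$ and $\beta=a$ in $L$.

In particular, $\beta\neq0$. The element $\gamma=\beta^{-1}\alpha\in D$ satisfies $\gamma^\dagger\gamma=1$, and its image in $D_u$ is $g$. ∎

*Proof of Theorems A and B.* Parts (1) and (3) of Theorem A are Lemmas 2.2.2 and 2.4.2. Part (2) is the combination of Propositions 3.1.1 and 4.4.1.

For Theorem B, Proposition 3.1.1 shows that $\Gamma$ preserves $\mathcal R^{\mathrm{alg}}$. Conversely, suppose that $g$ preserves $\mathcal R^{\mathrm{alg}}$. Then $g(t)\in k[[t]]$ lies in the image of $\mathcal R^{\mathrm{alg}}$, so it is algebraic. By Proposition 4.4.1, $g\in\Gamma$. ∎

# 5. Applications

## 5.1. Transcendence

**Corollary 5.1.1.** *Let $t$ be the coordinate of Theorem A.*

1. *For $g_1,g_2\in\mathbb S$, the series $g_1(t)$ and $g_2(t)$ are algebraically dependent over $k$ if and only if $g_1g_2^{-1}\in\Gamma$.*
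2. *The series $[m](t)$ is transcendental for every integer $m\ne\pm1$ prime to $p$.*
3. *The group law of $G$ is transcendental over $k(X,Y)$.*

*Proof.* For (1), substitute $g_2^{-1}(t)$ for $t$ and apply Theorem A(2). For (2), note that $m^\dagger m=m^2\ne1$.

For (3), recall that the algebraic series form the henselization of the polynomial ring at the origin. They are therefore closed under substitution of algebraic series without constant term. If the group law were algebraic, then $[m](t)$ would be algebraic for every $m\ge1$ by induction. This contradicts (2). ∎

## 5.2. Individual automorphisms

The freedom to vary $L$ and $F$ gives our partial answer to Question 0.1.3.

**Corollary 5.2.1.** *Let $G$ be a one-dimensional formal group of height $h$ over $k$. Let $g\in\mathbb S_h$ be algebraic over $\mathbb Q$, and suppose that all complex roots of its minimal polynomial have absolute value $1$. Then $g$ is given by an algebraic series in some coordinate on $G$.*

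*Proof.* Put $L=\mathbb Q_p(g)$. Its ring of integers $\mathcal O$ lies in the maximal order $\operatorname{End}(G)$. This makes $G$ a formal $\mathcal O$-module, once we give $k$ the $\mathcal O$-algebra structure coming from the action on $\operatorname{Lie}G$.

Choose an imaginary quadratic field $F_0\subset\mathbb Q_p$ in which $p$ splits, and let $F=F_0(g)\subset L$. Under every complex embedding of $F$, complex conjugation preserves $F_0$ and sends $g$ to $g^{-1}$. So $F$ is a CM field and $g^cg=1$.

The field $F$ is dense in $L$, which defines a place $u$ with $F_u=L$. For these data $g$ is a central element of $\Gamma$, and Theorem A(2) applies. ∎

## 5.3. Lattices

Groups that are linear in characteristic $p$ occur among algebraic series through the skew field of fractions of a ring of additive polynomials. Theorem A supplies lattices of characteristic zero.

**Corollary 5.3.1.** *Let $h\ge2$ and let $\ell\ne p$ be a prime. There is a finite field $\kappa$ of characteristic $p$ such that some cocompact lattice in $SL_h(\mathbb Q_\ell)$ embeds in the group of algebraic series over $\kappa$ under composition. For $h\ge3$ this lattice is an infinite group with Kazhdan's property (T).*

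*Proof.* Take $L=\mathbb Q_p$ and $n=h$. Let $F$ be an imaginary quadratic field in which both $p$ and $\ell$ split. Let $SU$ be the special unitary group of $(D,\dagger)$.

The group $SU(\mathbb R)$ is compact because $\dagger$ is positive. By Proposition 2.2.1(3), $SU(\mathbb Q_\ell)\cong SL_h(\mathbb Q_\ell)$. Reduction theory [PR, Ch. 5] shows that
$$SU(\mathbb Q)\cap\operatorname{End}(A_0)[1/\ell]$$
is a cocompact lattice in $SU(\mathbb Q_\ell)$. It is contained in $\Gamma$, so Theorem A gives the embedding. Property (T) follows from [BHV, Thms. 1.4.15, 1.7.1]. ∎

# 6. Example: height 1

Take $L=\mathbb Q_p$ and $G=\widehat{\mathbb G}_m$. Then $D=F$ is any CM field as in Section 2.1 with $F_u=\mathbb Q_p$. Theorem A produces a series $\sigma\in k[[t]]$, invertible under composition, with the following property. For $\lambda\in\mathbb Z_p^\times$,
$$\sigma^{-1}\bigl((1+\sigma(t))^\lambda-1\bigr)\ \text{ is algebraic}\iff\lambda\in F\ \text{ and }\ \lambda\lambda^c=1 .$$

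In the usual coordinate, the algebraic exponents are the rational ones. In this coordinate the only rational ones are $\pm1$, while the degree of $F$ may be as large as we please. The theorem of Mendès France and van der Poorten therefore depends on the coordinate in an essential way.

For quadratic $F$, such series can be seen on the modular curve. Let $p\ge11$ split in $F=\mathbb Q(\sqrt{-7})$. Put $j_0=-3375$ and $\alpha=(1+\sqrt{-7})/2$. Let $\Phi_2$ be the modular polynomial of level $2$.

The elliptic curve with invariant $j_0$ has the endomorphism $\alpha$ of degree $2$. This determines a branch $y=f(t)$ through the origin of the plane curve
$$\Phi_2(j_0+t,\ j_0+y)=0$$
over $\mathbb F_p$. By [Ka, Thm. 2.1], passing to the Serre–Tate coordinate turns the algebraic series $f$ into $(1+t)^{\alpha/\alpha^c}-1$, for one of the two embeddings of $F$ in $\mathbb Q_p$.

Even in height $1$ we do not know the full answer to Question 0.1.3. The algebraic groups $\mathbb G_m$ and ordinary elliptic curves account for rational exponents and for exponents in imaginary quadratic fields. Corollary 5.2.1 accounts for exponents with all conjugates on the unit circle. We do not know whether any other exponent occurs.

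# Bibliography

[BCT] J. Byszewski, G. Cornelissen and D. Tijsma, *Automata and finite order elements in the Nottingham group*, J. Algebra 602 (2022).

[BHV] B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's property (T)*, Cambridge University Press, 2008.

[BL] M. Behrens and T. Lawson, *Topological automorphic forms*, Mem. Amer. Math. Soc. 204 (2010), no. 958.

[Ch1] C.-L. Chai, *Hecke orbits on Siegel modular varieties*, in Geometric methods in algebra and number theory, Progr. Math. 235, Birkhäuser, 2005.

[Ch2] C.-L. Chai, *Families of ordinary abelian varieties: canonical coordinates, $p$-adic monodromy, Tate-linear subvarieties and Hecke orbits*, preprint, 2003.

[Chr] G. Christol, *Ensembles presque périodiques $k$-reconnaissables*, Theoret. Comput. Sci. 9 (1979).

[De] P. Deligne, *La conjecture de Weil. II*, Publ. Math. IHÉS 52 (1980).

[dJ] A. J. de Jong, *Homomorphisms of Barsotti–Tate groups and crystals in positive characteristic*, Invent. Math. 134 (1998).

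[Dr] V. G. Drinfeld, *Elliptic modules*, Mat. Sbornik 94 (1974).

[HT] M. Harris and R. Taylor, *The geometry and cohomology of some simple Shimura varieties*, Ann. of Math. Studies 151, Princeton University Press, 2001.

[Ka] N. Katz, *Serre–Tate local moduli*, in Surfaces algébriques, Lecture Notes in Math. 868, Springer, 1981.

[Ko] R. Kottwitz, *Points on some Shimura varieties over finite fields*, J. Amer. Math. Soc. 5 (1992).

[MP] M. Mendès France and A. J. van der Poorten, *Automata and the arithmetic of formal power series*, Acta Arith. 46 (1986).

[Mu] D. Mumford, J. Fogarty and F. Kirwan, *Geometric invariant theory*, third edition, Springer, 1994.

[Na] N. Naumann, *Arithmetically defined dense subgroups of Morava stabilizer groups*, Compos. Math. 144 (2008).

[PR] V. Platonov and A. Rapinchuk, *Algebraic groups and number theory*, Academic Press, 1994.

[WM] W. C. Waterhouse and J. S. Milne, *Abelian varieties over finite fields*, Proc. Sympos. Pure Math. 20, Amer. Math. Soc., 1971.
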